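\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spinc}{\mathrm{Spin}^c}

\title{Exact triangles in monopole homology\\ for three arbitrary Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines which triples of Dehn fillings, taken with which multiplicities, are related by an exact triangle in monopole Floer homology. We show that every linear relation among three slopes gives such a triangle, with integer coefficients, and that no other multiplicities work for all manifolds.

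Marcolli and Wang \cite{MW} formulated a triangle relating a closed 3-manifold $Y$ to the surgeries $Y_0$ and $Y_1$ on a knot of finite order, and outlined a proof. For a general surgery $Y_{p/q}$ they obtained a numerical formula, which expresses its Seiberg--Witten invariant through $p$ times that of $Y$ and $q$ times that of $Y_0$. For the Floer groups of Kronheimer and Mrowka \cite{KM}, which we use here, the triangle for three slopes at pairwise distance one was proved over $\Z/2$ by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}. It was then proved over $\Q$ by Lin, Ruberman and Saveliev \cite{LRS}, over $\Z[i]$ by Freeman \cite{Fr}, and recently over $\Z$ by Qiu and Ye \cite{QY}.

In Heegaard Floer theory, Ozsv\'ath and Szab\'o \cite{OS1} found triangles for the slopes $(\infty,0,n)$ and $(\infty,0,1/n)$. Nahm \cite{N} has extended them, over $\Z/2$, to $(\infty,0,p/q)$ for any framing; this is the closest earlier result. In all these theorems, two of the three slopes are at distance one. We impose no condition on the distances.

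Let $V$ be a compact connected oriented 3-manifold with boundary $T^2$. A \emph{slope} is a primitive class $\gamma\in H_1(T^2,\Z)$, and $V(\gamma)$ is the corresponding Dehn filling. We write $\det$ for the intersection form, with the sign for which the usual triangle runs $V(\alpha)\to V(\alpha+\mu)\to V(\mu)$ when $\det(\alpha,\mu)=1$. The \emph{longitude} $\pm\lambda$ is the slope which is torsion in $H_1(V,\Z)$.

We write $HM$ for any one of the three completed groups $\widehat{HM}_\bullet$, $\check{HM}_\bullet$, $\overline{HM}_\bullet$ of \cite{KM}. They are modules over $R=\Z[[U]]$. For a $\Z[z^{\pm1}]$-module $A$, the group $HM(V(\mu);A)$ is taken with the local system in which $u\in H^1(V(\mu),\Z)$ acts by $z^{u(K)}$, where $K$ is the core of the filling. If $\mu\ne\pm\lambda$, then $K$ is torsion and this system is trivial.

Our main theorem is the following.

\begin{The}\label{main}
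Let $\alpha,\beta,\mu$ be slopes with $\det(\alpha,\mu)>0$ and $\alpha,\beta\neq\pm\lambda$. Let $a,b,c$ be positive integers with
\[ a\alpha+c\mu=b\beta . \]
Let $F\in\Z[z]$ be any polynomial of degree $c$ whose leading and constant coefficients are $\pm1$. Then there is an exact triangle of $\Z[[U]]$-modules
\[
\xymatrix@C=0pt{
HM(V(\alpha))^{\oplus a}\ar[rr] && HM(V(\beta))^{\oplus b}\ar[dl]\\
& HM\bigl(V(\mu);\Z[z]/(F)\bigr)\ar[ul] &}
\]
The third group is $HM(V(\mu))^{\oplus c}$ unless $\mu=\pm\lambda$. The maps are $\Z[[U]]$-linear combinations of the $\spinc$ components of maps induced by surgery cobordisms. The triangle splits according to the restriction of $\spinc$ structures to $V$.
\end{The}

Any three distinct unoriented slopes can be labelled and oriented as in the theorem. Indeed, the rotation $(\alpha,\beta,\mu)\mapsto(\beta,\mu,-\alpha)$ preserves the form of the relation, so the longitude, if it occurs, can be put in the third place.

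Two cases illustrate the statement. Let $K\subset Y$ be a knot of finite order $n$, framed by the longitude of its complement $V$, as in \cite{MW}.

\noindent$\bullet$ For $\s\in\spinc(V)$, let $HM(\,\cdot\,,\s)$ be the sum over all extensions of $\s$. For coprime $p,q>0$ we obtain an exact triangle
\[
HM(Y_{p/q},\s)\to HM(Y,\s)^{\oplus p}\to HM\bigl(Y_0,\s;\Z[z]/(z^q-1)\bigr)\to HM(Y_{p/q},\s).
\]
For $p=q=1$ this is the first triangle of \cite[Theorem 1.1]{MW}, for the groups of \cite{KM}. In general it is an integral monopole counterpart of \cite[Theorem 1.1]{N}.

\noindent$\bullet$ If $\beta=\alpha+\mu$ there are no multiplicities, however large the distances are. For instance, the slopes $-1$, $1/2$, $2$ are at pairwise distance three, and there is an exact triangle
\[ HM(Y_{-1})\to HM(Y_{1/2})\to HM(Y_2)\to HM(Y_{-1}). \]

In the last section we show that the linear relation in Theorem \ref{main} is necessary. We also show that the finer $\spinc$ splitting asserted in the second half of \cite[Theorem 1.1]{MW} fails for every $n\ge2$, and we give an application to $U$-torsion.

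The proof goes as follows. Section \ref{sec:cat} introduces a category of half-planes in $H^1(T^2,\Z)$, and Section \ref{sec:alg} constructs a triangle in it for each linear relation. Section \ref{sec:cob} shows that monopole homology is a functor on this category. Section \ref{sec:exact} deduces exactness from the case of distance one. All the analysis is taken from \cite{KM,KMOS,QY}. We need the triangle of \cite{QY} with an auxiliary local system, and we explain this point after Theorem \ref{basic}.

Several of the ideas come from earlier work. The category is a combinatorial form of the Fukaya category of a torus relative to a point. Its description by theta functions is due to Polishchuk--Zaslow \cite{PZ} and Lekili--Perutz \cite{LP2}, and it is used to study surgery in \cite{LP1,Z}. For the relation between difference equations and bundles on the Tate curve, see \cite{PR}. The first map of our triangle is an integral version of Birkhoff's connection matrix \cite{B}. The complex $\Phi$ of Section \ref{sec:exact} plays a role like that of the mapping cone of \cite{OS2}. We prove what we need from these sources directly.

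\section{The category of half-planes}\label{sec:cat}

\subsection{Objects, morphisms and triangles}

Put $M=H^1(T^2,\Z)$. Write $\alpha<\beta$ if $\det(\alpha,\beta)>0$. A sequence of slopes $\gamma_0,\dots,\gamma_k$ is \emph{convex} if $\gamma_i<\gamma_j$ for all $i<j$. A \emph{half-plane} of slope $\gamma$ and height $t\in\Z$ is a set
\[ \ell=\{\xi\in M:\ \xi(\gamma)\ge t\}. \]
Its complement $\ell^c$ is a half-plane of slope $-\gamma$. The group $M$ acts transitively on the half-planes of a given slope, and the stabilizer is an infinite cyclic direct summand.

A \emph{path} is a sequence $\pi=(\ell_0,\dots,\ell_k)$ of half-planes whose slopes form a convex sequence. Its \emph{weight} is
\[ \omega(\pi)=\sum_{\xi\in M}\lfloor c(\xi)/2\rfloor, \]
where $c(\xi)$ is the number of $i$ such that $\xi$ lies in exactly one of $\ell_{i-1},\ell_i$. For $k=2$ this counts the lattice points in a triangle. It is therefore finite, and it tends to infinity when $\ell_1$ varies and $\ell_0,\ell_2$ are fixed. The definition gives, for $0<i<k$,
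\begin{equation}\label{weight}
\omega(\pi)=\omega(\pi\setminus\ell_i)+\omega(\ell_{i-1},\ell_i,\ell_{i+1}),
\qquad \omega(\ell,\ell',\ell'')=\omega(\ell',\ell'',\ell^c).
\end{equation}

Over any convex sequence there is a path of weight zero with any two of its members prescribed. To see this, choose a generic $\xi_0\in M\otimes\R$ such that both prescribed members have the form $\{\xi(\gamma)>\xi_0(\gamma)\}$, and define the others by the same formula. The linear form $\xi-\xi_0$ changes sign at most once along a convex sequence.

An \emph{object} $E$ of slope $\gamma$ is a family of nonzero finitely generated free abelian groups $E_\ell$, indexed by the half-planes of slope $\gamma$, with an action $\xi:E_\ell\to E_{\ell+\xi}$ of $M$. It is determined up to isomorphism by its \emph{monodromy}, the action of the stabilizer on one fibre. Its class is $[E]=(\mathrm{rank}\,E_\ell)\gamma$. We define $E[1]$, of slope $-\gamma$, by $E[1]_{\ell^c}=E_\ell$.

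Let $\Z_\gamma$ be the constant object with fibre $\Z$. An \emph{$M$-lattice} is a finitely generated free abelian group $J$ with an action of $M$. We give $E\otimes J$ the diagonal action. If $E$ has rank one, every object of the same slope is isomorphic to some $E\otimes J$.

If $E,E'$ have slopes $\alpha<\beta$, a \emph{morphism} $f:E\to E'$ is an $M$-invariant family $f_{\ell'\ell}\in\Hom(E_\ell,E'_{\ell'})\otimes R$. The group $M$ acts freely on the pairs $(\ell,\ell')$, with $\det(\alpha,\beta)$ orbits. Hence $\Hom(E,E')$ is a free $R$-module of rank $\det([E],[E'])$. For a convex triple of slopes, composition is defined by
\begin{equation}\label{comp}
(gf)_{\ell''\ell}=\sum_{\ell'}U^{\omega(\ell,\ell',\ell'')}\,g_{\ell''\ell'}f_{\ell'\ell}.
\end{equation}
It is associative over convex sequences, by (\ref{weight}). A morphism between objects of the same slope is an $R$-linear combination of equivariant families of maps $E_\ell\to E'_\ell$. Such morphisms are composed with the others fibrewise.

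\begin{Def}
A triangle is a sequence $E\xrightarrow{f}E'\xrightarrow{g}T\xrightarrow{h}E[1]$ such that the slopes $\alpha,\beta,\mu$ of $E,E',T$ are convex, $[E]+[T]=[E']$, and the composites $gf$, $hg$, $f[1]h$ vanish.
\end{Def}

The rotation $(g,h,f[1])$ of a triangle is a triangle, and so is its tensor product with an $M$-lattice.

Suppose that $\det(\alpha,\mu)=1$, and let $\chi$ be the character $\xi\mapsto(-1)^{\xi(\mu)}$. The \emph{elementary triangle} is
\begin{equation}\label{elem}
\Z_\alpha\to\Z_{\alpha+\mu}\otimes\chi\to\Z_\mu\to\Z_\alpha[1].
\end{equation}
Each of the three modules of morphisms has rank one, and we take the generators with coefficients $\pm1$. The middle object has monodromy $-1$. The composites vanish by Lemma \ref{elem:std} below.

\subsection{Symbols and theta functions}

Fix a slope $\mu$, which we call the \emph{frame}. Choose $\eta$ with $\det(\eta,\mu)=1$, and use the coordinates $x=-\xi(\mu)$, $y=\xi(\eta)$ on $M$. Let $z$ and $w$ be the translations by $(0,1)$ and $(1,0)$. Let $\kappa=\{x\le0\}$, a half-plane of slope $\mu$.

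A slope $\gamma<\mu$ has the form $q\eta+p\mu$ with $q=\det(\gamma,\mu)>0$. We identify it with $p/q$; the relation $<$ becomes the usual order of $\Q$. Its half-planes are
\[ \ell=\{y\ge\varphi_\ell(x)\},\qquad \varphi_\ell(x)=\lfloor (t+px)/q\rfloor,\quad t\in\Z. \]
An object of such a slope is called a \emph{bundle}, and $q$ is its \emph{denominator}.

For a bundle $E$, the sum $\bigoplus_\ell E_\ell$ is a free $\Z[z^{\pm1}]$-module. We always take a basis from the fibres with $\varphi_\ell(0)=0$. The translation $w$ acts by an invertible matrix $A_E$. Put $\cO=\Z[z^{\pm1}][[U]]$ and define the $\cO$-modules
\[
\sigma E=\Bigl(\bigoplus_\ell E_\ell\Bigr)\otimes_{\Z[z^{\pm1}]}\cO,\qquad
\sigma^\infty E=\prod_\ell (E_\ell\otimes R),\qquad \sigma T=T_\kappa\otimes R,
\]
where $T$ has slope $\mu$. The \emph{symbol} $\sigma f:\sigma E\to\sigma E'$ of a morphism of bundles has the components $U^{\omega(\ell,\ell',\kappa)}f_{\ell'\ell}$. When the slopes are equal, it is $f$ itself.

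\begin{Lem}\label{symbol}
\begin{enumerate}
\item If $E,E'$ are bundles of slopes $\alpha<\beta$, the symbol identifies $\Hom(E,E')$ with the matrices $f(z)$ over $\cO$ which satisfy
\begin{equation}\label{diff}
f(z)A_E=A_{E'}f(z/U).
\end{equation}
\item Taking the components at $\kappa$ gives isomorphisms, also denoted by $\sigma$,
\[ \Hom(E,T)\cong\Hom_\cO(\sigma E,\sigma T),\qquad \Hom(T,E[1])\cong\Hom_\cO(\sigma T,\sigma^\infty E). \]
\item Composition with a morphism of bundles, or with a morphism between objects of slope $\mu$, corresponds to composition of symbols.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\delta=\varphi_{\ell'}-\varphi_\ell$. Then
\begin{equation}\label{delta}
\omega(\ell,\ell',\kappa)=\sum_{x\le0}\max(\delta(x),0)+\sum_{x\ge1}\max(-\delta(x),0),
\end{equation}
so $\omega(w\ell,w\ell',\kappa)=\omega(\ell,\ell',\kappa)-\delta(0)$. For a matrix with components $s_{\ell'\ell}$, equation (\ref{diff}) says that $s_{w\ell',w\ell}=U^{-\delta(0)}ws_{\ell'\ell}w^{-1}$. Equivalently, the family $U^{-\omega(\ell,\ell',\kappa)}s_{\ell'\ell}$ is $M$-invariant. This family has coefficients in $R$, because each orbit contains a pair with $\omega(\ell,\ell',\kappa)=0$. This proves (1). Part (2) holds because $z$ generates the stabilizer of $\kappa$, and (3) follows from (\ref{weight}).
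\end{proof}

Let $\cF$ be the monoid of polynomials $F\in\Z[z]$ with $F(0)=1$ and leading term $\epsilon z^c$, where $\epsilon=\pm1$. Put $F^*=F/(\epsilon z^c)$ and
\[ \theta_F=\prod_{k\ge1}F(U^kz)\prod_{k\ge0}F^*(z/U^k). \]
Then $\theta_F$ is $F$ times a unit of $\cO$, and
\[ \theta_{FG}=\theta_F\theta_G,\qquad \theta_F(z/U)=\epsilon z^c\,\theta_F(z). \]
For a bundle $E$, define $E(F)$ by moving the fibre at $\varphi$ to $\varphi+cx$ and replacing $A_E$ by $\epsilon z^{-c}A_E$. This operation is invertible and adds $c$ to the slope. It preserves morphisms of bundles and their symbols. The scalar $\theta_F$ is the symbol of a morphism $E\to E(F)$.

Put $QE=\sigma E[\cF^{-1}]/\sigma E$. We identify $QE$ with the $\cF$-torsion submodule of $\sigma^\infty E$, by sending $v/F$ to its expansion in $z$ minus its expansion in $z^{-1}$. This is the usual description of the doubly infinite solutions of a linear recurrence whose extreme coefficients are units.

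\subsection{Standard triangles}

A morphism $f:E\to E'$ of bundles of different slopes is an \emph{isogeny} if there are $F\in\cF$ and $f':E'\to E(F)$ with $\sigma f'\,\sigma f=\theta_F$ and $\sigma f\,\sigma f'=\theta_F$. In that case we have an exact sequence
\begin{equation}\label{Qseq}
0\to\mathrm{coker}\,\sigma f\xrightarrow{\ j\ }QE\xrightarrow{\ \sigma f\ }QE'\to0,\qquad j(v)=(\sigma f)^{-1}v.
\end{equation}
Suppose that $\mathrm{coker}\,\sigma f$ is identified with $\sigma T$, where $T$ has slope $\mu$ and $[T]=[E']-[E]$. The projection and $j$ are then the symbols of morphisms $g:E'\to T$ and $h:T\to E[1]$. We call $(f,g,h)$ a \emph{standard triangle} in the frame $\mu$. For example, $\theta_F:E\to E(F)$ has a standard triangle for each $F\neq1$.

\begin{Lem}
A standard triangle is a triangle.
\end{Lem}

\begin{proof}
Lemma \ref{symbol} gives $gf=0$ and $f[1]h=0$. To prove $hg=0$, it suffices to show that
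\[ \sum_{(\ell,\ell')\bmod M}\tr\bigl((hg)_{\ell^c\ell'}\,e_{\ell'\ell}\bigr)=0\qquad\hbox{for all }e\in\Hom(E,E'). \]
By (\ref{comp}) this is a sum over orbits of triples of half-planes. Each orbit has one representative $(\ell,\ell',\kappa)$ with $\varphi_\ell(0)=0$. By (\ref{weight}), the sum is the $z^0$-coefficient of the trace of $\sigma h\,\sigma g\,\sigma e$. It is therefore the difference of the $z^0$-coefficients of the expansions of $\vartheta/\theta_F$ in $\Z((z))[[U]]$ and in $\Z((z^{-1}))[[U]]$, where $\vartheta=\tr\,\sigma(f'e)$.

By (\ref{diff}) we have $\vartheta(z/U)=\epsilon z^c\vartheta(z)$. Hence $\vartheta$ lies in the subring $\Z[[Uz,z^{-1}]]$ of $\Z((z^{-1}))[[U]]$, in which $\theta_F$ is a unit. The substitution $z\mapsto z/U$ maps this ring isomorphically onto $\Z[[z,U/z]]\subset\Z((z))[[U]]$ and preserves the $z^0$-coefficient. It multiplies $\vartheta$ and $\theta_F$ by the same factor, so it takes one expansion of $\vartheta/\theta_F$ to the other.
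\end{proof}

\begin{Lem}\label{elem:std}
Let $E$ be a bundle of denominator one, and let $\zeta$ be an automorphism of $E$ defined over $\Z$. Let $E'$ be obtained from $E$ by adding $1$ to the slope and replacing $A_E$ by $-\zeta z^{-1}A_E$. Then
\[ \theta_\zeta=\prod_{k\ge1}(1-U^kz/\zeta)\prod_{k\ge0}(1-U^k\zeta/z) \]
is the symbol of an isogeny $E\to E'$. Up to multiplying the maps by units of $R$, its standard triangle is the tensor product of (\ref{elem}) with an $M$-lattice.
\end{Lem}

\begin{proof}
Choose $F\in\cF$ of degree at least two with $F(\zeta)=0$. Then $F=(1-z/\zeta)G$, and the product formula applied to $G$ gives $\theta_F=\theta_\zeta\theta_G$. Both factors satisfy (\ref{diff}), so $\theta_\zeta$ is an isogeny.

Let $\alpha$ be the slope of $E$. The group $M$ is the direct sum of the stabilizer of a half-plane of slope $\alpha$ and the group generated by $z$. So we may write $E=\Z_\alpha\otimes J$, with $z$ acting on $J$ by $\zeta$. Then $z_0=z/\zeta$ is the shift of the first factor, and $E'=\Z_{\alpha+\mu}\otimes\chi\otimes J$. By (\ref{delta}) and the Jacobi triple product, the first map of (\ref{elem}), tensored with $J$, has the symbol
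\[ \sum_{k\in\Z}(-1)^kU^{k(k+1)/2}z_0^k=\theta_\zeta\prod_{k\ge1}(1-U^k). \]
The second map sets $z_0=1$, so it is the projection to the cokernel. The third sends $v$ to $\sum_{i\in\Z}z_0^iv$, which equals $-\prod_{k\ge1}(1-U^k)^2\,j(v)$.
\end{proof}

\section{The algebraic triangle}\label{sec:alg}

In this section we realize every linear relation by a standard triangle.

\begin{The}\label{exist}
Let $a\alpha+c\mu=b\beta$, with $\alpha<\mu$ and $a,b,c>0$. Let $F\in\cF$ have degree $c$. Then there is a standard triangle $E\to E'\to T\to E[1]$ in the frame $\mu$ with $[E]=a\alpha$, $[E']=b\beta$ and $T_\kappa=\Z[z]/(F)$.
\end{The}

We first need a presentation of $\Z[z]/(F)$ by a band matrix of prescribed period.

\begin{Lem}\label{band}
For every $r\ge1$ there is a sequence $(v_i)_{i\in\Z}$ in $\Z[z]/(F)$ such that $v_{i+r}=zv_i$ and any $c$ consecutive terms form a $\Z$-basis.
\end{Lem}

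\begin{proof}
Put $d=\gcd(r,c)$, $e=c/d$ and $G=1+z^e$. Given $i$, take the first of the numbers $i,i+c,i+2c,\dots$ which has the form $s+kr$ with $0\le s<d$, and put $v_i=z^kG^s$. Then $v_{i+r}=zv_i$. Moreover $v_{i+c}=z^ev_i$ for $0\le i<d$, and $v_{i+c}=v_i$ for $d\le i<r$.

Let $\mathbf v_i=(v_i,\dots,v_{i+c-1})$. The tuple $\mathbf v_0$ consists of the $z^kG^s$ with $0\le k<e$ and $0\le s<d$. These are monic of degrees $0,\dots,c-1$, so they form a basis. For $0\le i<d-1$ we have $v_{i+c}=v_{i+1}-v_i$, so $\mathbf v_1,\dots,\mathbf v_{d-1}$ are bases. Finally, $\mathbf v_d,\dots,\mathbf v_r$ are permutations of one another, and $\mathbf v_r=z\mathbf v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Write $\alpha=p/q$ and $\beta=p'/q'$. The relation says that $aq=bq'$ and $bp'-ap=c$. Apply Lemma \ref{band} with $r=aq$. For each $i$ there is a unique relation $v_i+\sum_{s=1}^ck_{i,s}v_{i+s}=0$, and $k_{i,c}=\pm1$. On the module $\bigoplus_{i\in\Z}\Z e_i$, with $ze_i=e_{i+r}$, define a $z$-linear operator $D$ by
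\[ De_{i+bp'}=e_i+\sum_{s=1}^ck_{i,s}e_{i+s}. \]
Thus $De_i=e_{i-bp'}+\dots\pm e_{i-ap}$. The cokernel of $D$ is generated by $c$ elements and maps onto $\Z[z]/(F)$. Hence it is isomorphic to $\Z[z]/(F)$.

\emph{The bundles.} Give $e_i$ the $E$-degree $\lfloor i/a\rfloor$ and the $E'$-degree $\lfloor i/b\rfloor$. Let the fibre of $E$ at $\varphi=\lfloor(t+px)/q\rfloor$ be the part of $E$-degree $t$. Let the fibre of $E'$ at $\varphi'_t=\lfloor(t+p'x)/q'\rfloor$ be the part of $E'$-degree $t$. In both cases $e_0,\dots,e_{r-1}$ span the fibres with $\varphi(0)=0$.

Let $A_E$ be the component of $D$ of highest $E$-degree, which is $-p$. Let $A_{E'}$ be the component of lowest $E'$-degree, which is $-p'$. On each fibre they are triangular with diagonal entries $\pm1$. They therefore define bundles $E$ and $E'$ of the required classes.

\emph{The morphism.} We look for $z$-linear series $P=1+P_1+P_2+\cdots$ and $N=1+N_1+N_2+\cdots$ with coefficients in $R$, where $P_k$ has $E'$-degree $k$ and $N_k$ has $E$-degree $-k$, such that
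\begin{equation}\label{PN}
A_{E'}P(z)=P(Uz)D,\qquad N(z)A_E=DN(z/U).
\end{equation}
Put $\tau P=A_{E'}^{-1}P(Uz)A_{E'}$. In degree $k$, the first equation expresses $(1-\tau)P_k$ in terms of $P_1,\dots,P_{k-1}$. The operator $\tau$ multiplies the component from $\varphi'_t$ to $\varphi'_{t+k}$ by $U^{\varphi'_{t+k}(0)-\varphi'_t(0)}$, and then translates it by $w^{-1}$. The exponent is nonnegative. After $q'$ steps the total exponent is
\[ \sum_{x=0}^{q'-1}\bigl(\varphi'_{t+k}(x)-\varphi'_t(x)\bigr)=k>0. \]
Hence $1-\tau$ is invertible over $R$ in degree $k$, and $P$ exists. The same argument, with $N\mapsto A_EN(z/U)A_E^{-1}$, produces $N$.

The matrices $P$ and $N$ have entries in $R[[z]]$ and $R[[z^{-1}]]$ respectively, and their constant terms are unitriangular. It follows that $P(Uz)$ and $N(z/U)$ belong to $GL_r(\cO)$. Put
\[ f(z)=P(Uz)N(z)=P(Uz)\,D\,N(z/U)\,A_E^{-1}. \]
The second expression shows that $f$ has entries in $\cO$, and that its cokernel is $R[z]/(F)$. By (\ref{PN}),
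\[ f(z)A_E=P(Uz)DN(z/U)=A_{E'}P(z)N(z/U)=A_{E'}f(z/U). \]
The last substitution is legitimate because $P(Uz)$ and $N(z)$ have entries in $\Z[[Uz,z^{-1}]]$. So $f$ is the symbol of a morphism $E\to E'$.

\emph{It is an isogeny.} The determinant of $D$ is $F$ times a unit of $\Z[z^{\pm1}]$. Taking determinants in (\ref{PN}) and comparing constant terms, we find
\[ \det P(z)=F\det P(Uz),\qquad \det N(z)=F^*\det N(z/U). \]
Hence $\det f=\theta_F$. The matrix $\theta_F^2f^{-1}$ therefore has entries in $\cO$. It satisfies (\ref{diff}) for the pair $E'$, $E(F^2)$, and gives the required $f'$.
\end{proof}

\section{Surgery cobordisms and the monopole functor}\label{sec:cob}

We use the following facts from \cite{KM}. A cobordism $W$, with a homology orientation and a morphism of local systems, induces an $R$-linear map on $HM$. This map is a convergent sum over $\spinc$ structures, and it satisfies the composition law (\S\S22.6, 23.3, 25, 26). If a $\spinc$ structure is extended to $W\#\overline{\C P}{}^2$ so that $c_1$ takes the value $\pm(2k+1)$ on the exceptional sphere, its map is multiplied by $U^{k(k+1)/2}$ (the blow-up formula, \S39.3). For a lens space, $\widehat{HM}_\bullet\cong R$ in each $\spinc$ structure (\S36.1).

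\subsection{Local systems and cobordism maps}

A \emph{trivialization} of a $\spinc$ structure on $V(\gamma)$ is a homotopy class of isomorphisms, along $T^2$, with the translation invariant structure. The trivializations form an $M$-torsor. Relative to a trivialization $\phi$, the class $c_1$ takes an odd value $2t-1$ on the disc bounded by $\gamma$. Let $\ell(\phi)$ be the half-plane of slope $\gamma$ and height $t$. We choose the sign of the $M$-action so that $\phi\mapsto\ell(\phi)$ is equivariant. Replacing $\gamma$ by $-\gamma$ replaces $\ell(\phi)$ by its complement.

An object $E$ of slope $\gamma$ defines a local system $\Gamma_E$ on the configuration space of $V(\gamma)$. Its fibre is the group of $M$-invariant families $(e_\phi\in E_{\ell(\phi)})$, and gauge transformations act through their action on the trivializations. A choice of $\phi$ identifies the fibre with $E_{\ell(\phi)}$. A class $u\in H^1(V(\gamma),\Z)$ then acts by the monodromy to the power $u(K)$, for a suitable orientation of the core $K$. We put
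\[ H_V(E)=HM(V(\gamma);\Gamma_E). \]

A \emph{chain} is a convex sequence $\gamma_0,\dots,\gamma_k$ with $k\geq1$ and $\det(\gamma_{i-1},\gamma_i)=1$ for all $i$. The composite of its $k$ surgery cobordisms has the form
\[ W=([0,1]\times V)\cup_{[0,1]\times T^2}X. \]
Here $X$ is a union of $k$ balls along solid tori. It is a negative definite linear plumbing of $k-1$ spheres, and its boundary is a lens space $L(\gamma_0,\gamma_k)$. By Mayer--Vietoris, the $\spinc$ structures on $X$ trivialized over $[0,1]\times T^2$ correspond to the paths over the chain. Thus $\spinc(X)$ is the set of $M$-orbits of paths, and $\spinc(\partial X)$ is the set of $M$-orbits of pairs $(\ell_0,\ell_k)$.

Any two slopes $\alpha<\beta$ are joined by a chain. Any two such chains have a common refinement, obtained by repeatedly inserting the sum of two neighbours. Each insertion is a blow-up of $X$. If the three half-planes concerned have heights $t,t',t''$, put $s=t'-t-t''$. Then $c_1$ takes the value $\pm(2s+1)$ on the exceptional sphere, and the weight of the three half-planes is $s(s+1)/2$. So the exponent in the blow-up formula is exactly the change of weight in (\ref{weight}).

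The complement of $X$ does not depend on the chain. Hence a homology orientation $o(\alpha,\beta)$ can be chosen once for all chains from $\alpha$ to $\beta$.

Let $\pi=(\ell_0,\dots,\ell_k)$ be a path over a chain, and let $u:E_{\ell_0}\to E'_{\ell_k}$ be a homomorphism. A $\spinc$ structure on $W$ has at most one trivialization over $[0,1]\times T^2$ which induces $\pi$. If there is one, use it to identify the fibres of $\Gamma_E$ and $\Gamma_{E'}$ with $E_{\ell_0}$ and $E'_{\ell_k}$, and apply $u$. If there is none, apply zero. This morphism of local systems induces a map
\[ \Psi(\pi,u):H_V(E)\to H_V(E'). \]
We extend it $R$-linearly in $u$. It is unchanged when $(\pi,u)$ is translated by $M$. The composition law reads
\begin{equation}\label{law}
\Psi(\pi',u')\Psi(\pi,u)=\pm\sum_\xi\Psi\bigl(\pi*(\pi'+\xi),\ \xi u'\xi^{-1}u\bigr).
\end{equation}
The sum is over the translates of $\pi'$ which begin where $\pi$ ends, and $*$ is concatenation. The sign compares the homology orientations.

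A morphism $f$ between slopes at distance one has a single orbit of components, so it induces the map $\Psi((\ell,\ell'),f_{\ell'\ell})$. In these terms the known surgery triangle is as follows.

\begin{The}[\cite{KMOS,Fr,QY}]\label{basic}
The maps induced by the elementary triangle (\ref{elem}) form an exact triangle. The same holds after tensoring all three local systems with a local system $\Gamma$ pulled back from the configuration space of $V$.
\end{The}

In (\ref{elem}), the middle manifold carries the system with holonomy $-1$ around its core. On each adjacent cobordism the core bounds a disc, and the coefficient changes sign when $c_1$ changes by $2$ on this disc. The third cobordism is untwisted. This is the triangle of \cite[\S3]{QY}; see also Theorem 1.2 and Remark 1.4 there.

The system $\Gamma$ is added exactly as in \cite[Theorem 5.12]{KMOS}, which treats characteristic two. Since we combine the two results, we recall why this step does not interact with the signs. Exactness is proved by the triangle detection lemma, with homotopies which count monopoles on composites of two or three cobordisms. Each identity among them comes either from the ends of a one-dimensional moduli space, or from a computation on a piece of the surgery region bounded by $S^3$ or $S^1\times S^2$. The first kind of piece contributes zero. The second contributes an invertible power series in $U$. Now weight each monopole by the holonomy of $\Gamma$ along its restriction to $[0,1]\times V$. This weight is locally constant on the moduli spaces, multiplicative under breaking, and independent of the solution on those pieces. So every identity holds with the weights, and the power series is unchanged.

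\subsection{Removing the plumbing}

The next proposition is a version of the relations that Fintushel and Stern \cite{FS} obtained by splitting along lens spaces. We deduce it from Theorem \ref{basic}.

\begin{Pro}\label{plumb}
Let $\pi$ and $\pi_0$ be paths over chains, with the same two ends, and suppose that $\omega(\pi_0)=0$. Then $\Psi(\pi,u)=U^{\omega(\pi)}\Psi(\pi_0,u)$.
\end{Pro}

\begin{proof}
Let $\nu$ be the initial slope. Put $Y=V(\nu)$, $\Gamma=\Gamma_E$ and $B=HM(Y;\Gamma)$. For $\gamma>\nu$ put $B_\gamma=HM(Y\#L(\nu,\gamma);\Gamma)$. The manifolds $Y\#L(\nu,\gamma)$ are the fillings of $V_0$, the connected sum of $Y$ and a solid torus with meridian $\nu$.

A path $\pi$ over a chain from $\nu$ to $\gamma$ gives a $\spinc$ structure on $X$. The cobordism $([0,1]\times Y)\natural X$ then gives a map $I(\pi):B\to B_\gamma$. Here and below we use the homology orientation of the cylinder.

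Push $X$ into the interior of $W$ and join it to $Y$ by an arc. This factors $\Psi(\pi,u)$ as $I(\pi)$ followed by the map of the complementary cobordism. That cobordism and its morphism of local systems depend only on $u$ and on the ends of $\pi$. So it suffices to prove that $I(\pi)=U^{\omega(\pi)}I(\pi_0)$.

Represent each $\ft\in\spinc(L(\nu,\gamma))$ by a pair $(\ell_0,\ell)$. Choose a chain from $\nu$ through $\gamma$ to a slope $\gamma^+>\gamma$ with $\det(\nu,\gamma^+)=1$, and a path of weight zero over it through $\ell_0$ and $\ell$. The first part of this path gives $i_\ft:B\to B_\gamma$. The second part gives a map $p_\ft:B_\gamma\to B_{\gamma^+}=B$, through surgery cobordisms of $V_0$. The whole chain refines $(\nu,\gamma^+)$, so its plumbing is a blown-up ball. By the blow-up formula and (\ref{weight}),
\begin{equation}\label{pI}
p_\ft I(\pi)=\begin{cases}U^{\omega(\pi)}&\hbox{if the ends of $\pi$ represent $\ft$,}\\ 0&\hbox{otherwise.}\end{cases}
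\end{equation}
Thus $p=(p_\ft):B_\gamma\to\bigoplus_\ft B$ has the right inverse $i=(i_\ft)$. The proposition follows once we show that $p$ is bijective.

We use induction on $\det(\nu,\gamma)$. The case $\det(\nu,\gamma)=1$ is the blow-up formula. Otherwise write $\gamma=\alpha+\mu$, with $\det(\alpha,\mu)=1$ and $\alpha,\mu>\nu$. Let $E_1\xrightarrow{f}E_2\xrightarrow{g}E_3$ be the elementary triangle. The systems $\Gamma_{E_k}$ are trivial on the three fillings of $V_0$. So Theorem \ref{basic} gives an exact sequence $B_\alpha\xrightarrow{\bar f}B_\gamma\xrightarrow{\bar g}B_\mu$. Identify the targets of the three maps $p$ with $B\otimes_R\Hom(\Z_\nu,E_k)$. By (\ref{comp}), (\ref{law}) and (\ref{pI}), the maps $p\bar fi$ and $p\bar gi$ are obtained by tensoring $B$ with
\begin{equation}\label{ses}
0\to\Hom(\Z_\nu,E_1)\xrightarrow{f_*}\Hom(\Z_\nu,E_2)\xrightarrow{g_*}\Hom(\Z_\nu,E_3)\to0 .
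\end{equation}

The sequence (\ref{ses}) is exact. To see this, take $Y=S^3$ and $HM=\widehat{HM}_\bullet$. Each $p$ is then a surjection between free modules of equal rank, hence a bijection. So $f_*$ and $g_*$ belong to an exact triangle of free modules, in which the middle rank is the sum of the other two. The third map has rank zero, and so it vanishes.

Return to a general $Y$, and let $\rho$ be a right inverse of $g_*$. For $v\in B_\gamma$, the element $v-i\rho p\bar gv$ is killed by $p\bar g$. By induction it is killed by $\bar g$, and it lies in the image of $\bar f$, which equals that of $\bar fi$. Hence $(\bar fi,i\rho)$ maps onto $B_\gamma$. Its composite with $p$ is the bijection $(f_*,\rho)$. Therefore $p$ is bijective.
\end{proof}

\subsection{The functor}

For a morphism $f$ between slopes $\alpha<\beta$, define
\[ H_V(f)=\sum_{(\ell,\ell')\bmod M}\Psi(\pi_{\ell\ell'},f_{\ell'\ell}), \]
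where $\pi_{\ell\ell'}$ is a path of weight zero from $\ell$ to $\ell'$ over a chain. For equal slopes, let $H_V(f)$ be given by change of coefficients. We isolate the properties that will be used.

\begin{Def}
A surgery functor with longitude $\lambda$ assigns $R$-modules $H(E)$ to objects, and $R$-linear maps $H(f)$ to morphisms. It is $R$-linear in $f$, preserves identities, and satisfies the following conditions.
\begin{enumerate}
\item[(H1)] We have $H(gf)=\pm H(g)H(f)$, $H(E[1])=H(E)$ and $H(f[1])=\pm H(f)$, with signs depending only on the slopes. For each frame $\mu$, the maps can be changed by such signs so that $H(gf)=H(g)H(f)$ among bundles and objects of slopes $\pm\mu$.
\item[(H2)] $H$ is exact on the tensor product of any elementary triangle with any $M$-lattice.
\item[(H3)] For each $\mu\ne\pm\lambda$ there is an $R$-module $B$ with $H(T)\cong B\otimes_R\sigma T$, naturally in the object $T$ of slope $\mu$.
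\end{enumerate}
\end{Def}

If $H$ is a surgery functor, so is $H(\,\cdot\otimes J)$, with the same longitude.

\begin{Pro}\label{functor}
\begin{enumerate}
\item $H_V$ is a surgery functor whose longitude is that of $V$.
\item For every object $S$, of slope $\nu$, there is a surgery functor with longitude $\nu$ which agrees with $\Hom(S,\cdot\,)$, up to signs, on all slopes $\gamma>\nu$.
\end{enumerate}
\end{Pro}

\begin{proof}
The concatenation of $\pi_{\ell\ell'}$ and $\pi_{\ell'\ell''}$ has weight $\omega(\ell,\ell',\ell'')$. So (\ref{law}) and Proposition \ref{plumb} give $H_V(g)H_V(f)=\pm H_V(gf)$. The shift $[1]$ changes neither the manifolds nor the local systems.

To fix the signs in the frame $\mu$, choose the $o(\gamma,\mu)$ arbitrarily. For slopes of bundles $\alpha<\beta$, define $o(\alpha,\beta)$ by $o(\beta,\mu)\circ o(\alpha,\beta)=o(\alpha,\mu)$. Choose one $o(-\mu,\gamma)$, and define the others by $o(\alpha,\beta)\circ o(-\mu,\alpha)=o(-\mu,\beta)$. Composition of homology orientations is associative, so all the signs are now positive. This proves (H1).

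Property (H2) is Theorem \ref{basic}, since $\Gamma_{E\otimes J}$ is the product of $\Gamma_E$ and a system pulled back from $T^2$. Property (H3) holds with $B=HM(V(\mu))$. Indeed the core is torsion, and each $\spinc$ structure has a trivialization with $\ell(\phi)=\kappa$.

For (2), let $V$ be the solid torus with meridian $\nu$, and take $HM=\widehat{HM}_\bullet$. The maps $i_\ft$ in the proof of Proposition \ref{plumb}, for $Y=S^3$, identify $\Hom(\Z_\nu,E)$ with $H_V(E)$. This is natural up to sign by (\ref{law}) and (\ref{pI}). For $S=\Z_\nu\otimes J$, use $H_V(\,\cdot\otimes J^*)$.
\end{proof}

\section{Proof of exactness}\label{sec:exact}

We prove that every surgery functor is exact on every standard triangle. The argument is algebraic. Its main step is to look at one triangle in two different frames.

\subsection{The limit complex}

Let $H$ be a surgery functor, and let $\mu\ne\pm\lambda$ be a frame. Normalize the signs as in (H1). For a bundle $E$, the standard triangle $(\theta_F,g,h)$ gives a 3-periodic complex
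\[ H(E)\to H(E(F))\to B\otimes_R(\theta_F^{-1}\sigma E/\sigma E)\to H(E), \]
whose last map is $H(h[1])$. By Lemma \ref{symbol}, the morphisms $\theta_G:E(F)\to E(FG)$ make these complexes a direct system over $\cF$, ordered by divisibility. We denote the limit by
\[ \Phi(E):\qquad H(E)\xrightarrow{\ \iota\ }H_\infty(E)\to B\otimes_RQE\to H(E). \]
A morphism of bundles $f$ induces a chain map $\Phi(f)$, compatibly with composition.

\begin{Lem}\label{quasi}
$H$ is exact on a standard triangle $(f,g,h)$ in the frame $\mu$ if and only if $\Phi(f)$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
Let $C$ be the 3-periodic complex with terms $H(E),H(E'),B\otimes\sigma T$. Let $C_0$ be the acyclic one with terms $H(E'),H(E'),0$, whose first map is the identity. Since $f$ is an isogeny, $H_\infty(f)$ is invertible, and its inverse is induced by $f'$. Lemma \ref{symbol} gives a commutative square of chain maps
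\[
\xymatrix@C=110pt{
C\ar[r]^{(1,\ H_\infty(f)^{-1}\iota,\ 1\otimes j)}\ar[d]_{(H(f),\,1,\,0)}&\Phi(E)\ar[d]^{\Phi(f)}\\
C_0\ar[r]^{(1,\ \iota,\ 0)}&\Phi(E').}
\]
For the top map we use that $\sigma f'(v)/\theta_F=j(\sigma g(v))$ in $QE$.

The associated sequence $0\to C\to\Phi(E)\oplus C_0\to\Phi(E')\to0$ is exact. This is immediate in the first two positions. In the third it is (\ref{Qseq}) tensored with $B$, which is exact because $QE'$ is flat over $R$. The long exact sequence in homology proves the lemma.
\end{proof}

\begin{Lem}\label{integer}
If $E$ has denominator one, then $\Phi(E)$ is acyclic.
\end{Lem}

\begin{proof}
Take $F\in\cF$, $F\neq1$, and write $F=\prod_i(1-z/\zeta_i)$ over $\C$. The ring $k$ generated by the $\zeta_i$ is free of finite rank over $\Z$, and the $\zeta_i$ are units in it. On $E\otimes k$, the morphism $\theta_F$ is the composite of the isogenies $\theta_{\zeta_i}$. By Lemma \ref{elem:std}, (H2) and Lemma \ref{quasi}, each $\Phi(\theta_{\zeta_i})$ is a quasi-isomorphism. So is their composite. Hence $H$ is exact on the standard triangle of $\theta_F$ for $E\otimes k$. This triangle is a direct sum of copies of the one for $E$. Thus $\Phi(E)$ is a direct limit of acyclic complexes.
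\end{proof}

\subsection{Change of frame}

\begin{Lem}\label{frame}
Let $E\xrightarrow{f}E'\xrightarrow{g}T\xrightarrow{h}E[1]$ be a triangle with slopes $\alpha,\beta,\mu$. Suppose that every surgery functor whose longitude is none of $\pm\alpha,\pm\beta,\pm\mu$ is exact on it. Then a surgery functor $H$ with longitude different from $\pm\mu$ is exact on it if and only if $\Phi(f)$, formed in the frame $\mu$, is a quasi-isomorphism.
\end{Lem}

\begin{proof}
Let $S$ be a bundle of slope $\nu$. By Proposition \ref{functor}(2), the sequences
\begin{align}
0\to\Hom(S,E)\to\Hom(S,E')\to\Hom(S,T)\to0&\qquad(\nu<\alpha),\label{t1}\\
0\to\Hom(S,T)\to\Hom(S,E[1])\to\Hom(S,E'[1])\to0&\qquad(\beta<\nu)\label{t2}
\end{align}
are exact. In each case the third map of the exact triangle vanishes, because the modules are free and their ranks add. We use these sequences to compare the triangle with a standard one.

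Since $\Hom(S,T)=\Hom_\cO(\sigma S,\sigma T)$, the sequence (\ref{t1}) shows that $\sigma g$ is surjective.

Choose $F\in\cF$ which annihilates $\sigma T$, and define $S$ by $S(F)=E'$. We may take $\deg F$ so large that $\nu<\alpha$. Then $g\theta_F=0$, so $\theta_F:S\to E'$ factors through $f$. The matrix $\sigma f$ is square, because $[E']-[E]$ is a multiple of $\mu$. It follows that $f$ is an isogeny, and that $F\sigma E'\subset\mathrm{im}\,\sigma f$.

Next we show that $\ker\sigma g=\mathrm{im}\,\sigma f$. Take $S=\Z_\nu$, where $\nu$ is an integer $p_0\ll0$. Then $\sigma S=\cO$, generated by the fibre at $\varphi=p_0x$. Let $\ell$ be a half-plane of slope $\beta$ with $\varphi_\ell(0)<0$ and $\varphi_\ell(1)>p_0$. By (\ref{delta}), this pair of half-planes has weight zero with $\kappa$, and its other horizontal translates have positive weight. So for each $e\in E'_\ell$, the morphism $s:S\to E'$ supported on this orbit with component $e$ satisfies $\sigma s(1)\equiv e$ modulo $U$.

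For $p_0\ll0$ this applies to arbitrarily many consecutive half-planes $\ell$, and their fibres span $\sigma E'/(F,U)$. By Nakayama's lemma, every $v\in\sigma E'$ has the form $\sigma s(1)+Fv'$. If $\sigma g(v)=0$, then $gs=0$, so $s$ factors through $f$ by (\ref{t1}). Hence $v\in\mathrm{im}\,\sigma f$.

We now have a standard triangle $(f,g,h_0)$. Since $f[1]h=0$, the sequence (\ref{Qseq}) gives $h=h_0u$ for an endomorphism $u$ of $T$. The first map of (\ref{t2}) is split injective. Hence $u$ has a left inverse on the free module $\Hom(S,T)$, which is a sum of copies of $\sigma T$. So $u$ is invertible, and by Cayley--Hamilton each of $u,u^{-1}$ is a polynomial in the other over $R$.

It follows that $H(h)$ and $H(h_0)$ have the same image. Put $I=\mathrm{im}\,H(g)$, and suppose that $\ker H(h_0)=I$. Since $hg=0$, we have $H(u)I\subset I$, and therefore $H(u)I=I$. Thus $\ker H(h)=I$. The converse is symmetric. So $H$ is exact on $(f,g,h)$ if and only if it is exact on $(f,g,h_0)$, and Lemma \ref{quasi} applies.
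\end{proof}

\begin{Pro}\label{acyclic}
For every surgery functor $H$, every frame $\mu\ne\pm\lambda$ and every bundle $E$, the complex $\Phi(E)$ is acyclic.
\end{Pro}

\begin{proof}
We use induction on the denominator $q$, for all functors and frames at once. The case $q=1$ is Lemma \ref{integer}. Let $E$ have slope $\beta=p/q$ with $q>1$. At least one of the two integer slopes next to $p/q$ is different from $\pm\lambda$. Call it $\alpha$. Then
\[ \beta=q\alpha\pm s\mu,\qquad 0<s=|\det(\alpha,\beta)|<q. \]

Apply Theorem \ref{exist} to this relation \emph{in the frame $\alpha$}. According to the sign, the relation reads $(-\beta)+q\alpha=s(-\mu)$ or $s(-\mu)+q\alpha=\beta$. The two bundles of the resulting standard triangle $\Delta$ have denominators $s$ and $1$ in that frame. By induction and Lemma \ref{quasi}, every surgery functor with longitude different from $\pm\alpha$ is exact on $\Delta$. This class of functors is closed under tensoring with $M$-lattices, so the same is true of every $\Delta\otimes J$.

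A rotation of $\Delta$ has third slope $\mu$, and its first map joins objects of slopes $\alpha$ and $\beta$, in one order or the other. The object of slope $\beta$ has rank one, so we can choose $J$ to turn it into $E$. Now apply Lemma \ref{frame} in the frame $\mu$. Since $H$ is exact on $\Delta\otimes J$, the complex $\Phi(E)$ is quasi-isomorphic to the complex of a bundle of slope $\alpha$. The latter is acyclic by Lemma \ref{integer}.
\end{proof}

\subsection{The surgery triangles}

\begin{The}\label{all}
Every surgery functor is exact on every standard triangle.
\end{The}

\begin{proof}
Let $\mu$ be the frame of the triangle. If $\lambda\ne\pm\mu$, the claim follows from Lemma \ref{quasi} and Proposition \ref{acyclic}. In particular, every rotation of the triangle satisfies the hypothesis of Lemma \ref{frame}. If $\lambda=\pm\mu$, rotate once, and apply that lemma and Proposition \ref{acyclic} in the new frame.
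\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a change of sign we have $F\in\cF$. Apply $H_V$ to the triangle of Theorem \ref{exist}. The result is exact by Proposition \ref{functor} and Theorem \ref{all}. Since $\alpha,\beta\ne\pm\lambda$, the first two local systems are trivial, of ranks $a$ and $b$. The third is the system $\Z[z]/(F)$. The maps have the stated form by the definition of $H_V$. Each cobordism contains $[0,1]\times V$, so the maps preserve the restriction of $\spinc$ structures to $V$.
\end{proof}

\section{Sharpness and an application}

We first show that Theorem \ref{main} accounts for all the possible multiplicities.

\begin{Pro}
Let $\alpha,\beta,\mu$ be pairwise non-parallel slopes, and let $a,b,c$ be positive integers. Suppose that for every solid torus $V$ whose meridian is parallel to none of them, the $R$-modules
\[ \widehat{HM}_\bullet(V(\alpha))^{\oplus a},\qquad \widehat{HM}_\bullet(V(\beta))^{\oplus b},\qquad \widehat{HM}_\bullet(V(\mu))^{\oplus c} \]
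form an exact triangle. Then $a\alpha\pm b\beta\pm c\mu=0$ for some choice of signs.
\end{Pro}

\begin{proof}
For the meridian $\nu$, the three ranks are $a|\det(\nu,\alpha)|$, $b|\det(\nu,\beta)|$ and $c|\det(\nu,\mu)|$. Each is at most the sum of the other two. By homogeneity and continuity, this holds for every real vector $\nu$. Taking $\nu=\alpha$ and $\nu=\beta$, we find that $(a,b,c)$ is proportional to $(|\det(\beta,\mu)|,|\det(\alpha,\mu)|,|\det(\alpha,\beta)|)$. Up to sign, these are the coefficients of the linear relation among the three slopes.
\end{proof}

Next, let $K\subset Y$ have order $n$, and let $L_k$ be the line bundle dual to $k$ times the core of a filling. The second half of \cite[Theorem 1.1]{MW} asserts, for all residues $m,p$ modulo $n$, an exact triangle between the Floer groups of
\begin{equation}\label{refined}
(Y_1,\s\otimes L_m),\qquad (Y,\s\otimes L_m),\qquad \coprod_{k\in\Z}(Y_0,\s\otimes L_{nk+p}).
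\end{equation}
This would refine the splitting in Theorem \ref{main}.

\begin{Pro}
For every $n\ge2$ there are $Y$, $K$ and $\s$ for which the triangles (\ref{refined}) cannot all exist.
\end{Pro}

\begin{proof}
Let $Y_0=S^1\times\Sigma$, where $\Sigma$ has genus two. Choose a knot $K_0\subset Y_0$ which misses one copy of $\Sigma$ and is homologous to $n$ times a non-separating curve in $\Sigma$. Let $V$ be its complement. The meridian of $K_0$ has order $n$ in $H_1(V,\Z)$, so it is the longitude $\lambda$. Let $Y$ be a filling at distance one from $\lambda$. Its core $K$ has order $n$, and the $0$-surgery on $K$ is $Y_0$.

Let $\s$ be the $\spinc$ structure on $Y_0$ whose $c_1$ is pulled back from the canonical class of $\Sigma$, and extend $\s|_V$ to $Y$ and $Y_1$. All the structures in (\ref{refined}) are nontrivial on $\Sigma\subset V$, and all three manifolds have $b_1>1$. So the Floer groups, as defined in \cite{KM} or in \cite{MW}, are finitely generated over $\Z$. Their ranks are congruent modulo two to the Seiberg--Witten invariants, which do not depend on the metric or the perturbation.

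By \cite{MT}, the invariant of $(Y_0,\s)$ is $\pm1$, and the invariants of $Y_0$ vanish unless $c_1$ is pulled back from $\Sigma$. In particular they vanish for $\s\otimes L_k$ with $k\ne0$. Hence the third group in (\ref{refined}) has odd rank for exactly one residue $p$, and even rank for the others. The parities for the first two groups do not depend on $p$. But the three ranks in an exact triangle have an even sum.
\end{proof}

Finally, a single triangle now reaches every slope between two given ones. This yields bounds which are uniform in the slope.

\begin{Cor}
Suppose that $b_1(V)=1$, that $\alpha<\mu$, and that $\det(\lambda,\alpha)\det(\lambda,\mu)>0$. Suppose that $U^i$ and $U^k$ annihilate the torsion submodules of $\widehat{HM}_\bullet(V(\alpha))$ and $\widehat{HM}_\bullet(V(\mu))$ respectively. Then $U^{i+k}$ annihilates the torsion submodule of $\widehat{HM}_\bullet(V(\beta))$ for every slope $\beta$ in the open cone spanned by $\alpha$ and $\mu$.
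\end{Cor}

\begin{proof}
Let $f,g,h$ be the maps of Theorem \ref{main}. For $\gamma\neq\pm\lambda$, the $R$-rank of $\widehat{HM}_\bullet(V(\gamma))$ is $|H_1(V(\gamma),\Z)|$, which is a constant multiple of $|\det(\lambda,\gamma)|$. So the middle rank in the triangle is the sum of the other two, and $\ker f=\mathrm{im}\,h$ is torsion. If $v$ is a torsion element of the middle group, then $g(U^kv)=0$, so $U^kv=f(v')$ for some $v'$. This $v'$ is torsion, and hence $U^{i+k}v=f(U^iv')=0$.
\end{proof}

\end{document}
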